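# Faster Bounded Tree Edit Distance by Inside–Outside Pruning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unweighted edit distance between two rooted ordered trees with $n$ nodes can be computed in $O(nk^2\log n)$ time when it is at most $k$ [Akmal and Jin, ICALP 2021]. Faster algorithms have since been found for small and for large $k$, but this bound has remained the best one for medium distances.

We give a deterministic algorithm that is polynomially faster than all previous ones for $n^{0.216}\le k\le n^{1-\varepsilon}$. With the recent bound $\omega\le 9/4$ on the matrix multiplication exponent, it runs in time
$$O\big(nk^{1.334}+\min\{n^{0.746}k^{1.922},\ n^{0.810}k^{1.816}\}\big).$$
Without fast matrix multiplication it runs in time $O(nk^{1.501}+n^{0.619}k^{2.382})$. The main ingredient is a bound on the number of places where nearly optimal solutions can be locally expensive.

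## 1 Introduction

Tree edit distance compares hierarchical data, such as parse trees, structured documents and RNA secondary structures, in the way that edit distance compares strings. For two rooted ordered trees with node labels, it is the least number of node insertions, deletions and relabelings that transform one tree into the other.

Tai [Tai79] solved the problem in $O(n^6)$ time. Zhang and Shasha [ZS89], Klein [Kle98], and Demaine, Mozes, Rossman and Weimann [DMRW09] lowered this to $O(n^4)$, $O(n^3\log n)$ and $O(n^3)$. These algorithms allow arbitrary edit costs. For unit costs, Mao [Mao21] obtained truly subcubic time through monotone min-plus products, and Nogler, Polak, Saha, Vassilevska Williams, Xu and Ye [NPS+25] reached $n^{(3+\omega)/2+o(1)}$. The latter bound now holds deterministically [JPSX26].

Similar trees can be compared much faster. Given an upper bound $k$ on the distance, Touzet's algorithm [Tou05] takes $O(nk^3)$ time, and the algorithm of Akmal and Jin [AJ21] takes $O(nk^2\log n)$ time. Das et al. [DGH+22, DGH+23] showed that $O(n+\mathrm{poly}(k))$ time is possible, and the best bound of this form is $O(n+k^6\log k)$, by Kociumaka and Shahali [KS25]. From $k\approx n^{1/4}$ up to the point where the general algorithm takes over, the Akmal–Jin bound is still the record; see the recent account in [HKNS26].

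Approximation is cheaper. A $(1+\varepsilon)$-approximation takes $\tilde O_\varepsilon(nk)$ time [BGHS19], and a polylogarithmic approximation takes close to linear time [HKNS26]. We will use approximation as a step towards the exact answer.

### 1.1 Our contribution

Put $\gamma=(3-\sqrt5)/2\approx0.382$ and $\mu=2-3/\omega$.

**Theorem 1.** *Fix $\varepsilon>0$. Given two node-labeled rooted ordered trees with $n$ nodes in total and a bound $k\le n$ on their unweighted tree edit distance, the distance can be computed exactly and deterministically in time*
$$O\Big(k^{\varepsilon}\Big(nk^{1+\mu/2}+\min\big\{n^{1-\gamma\mu}k^{1+\mu+\gamma\mu},\ n^{1-\gamma/2}k^{(1+\omega+\gamma)/2}\big\}\Big)\Big).$$
*Without fast matrix multiplication, it can be computed in time $O\big(k^\varepsilon(nk^{3/2}+n^{1-\gamma}k^{2+\gamma})\big)$.*

| Algorithm | Running time | At $k=\sqrt n$ |
|---|---|---|
| Akmal and Jin | $O(nk^2\log n)$ | $O(n^2\log n)$ |
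| Theorem 1, no fast multiplication | $O(nk^{1.501}+n^{0.619}k^{2.382})$ | $O(n^{1.810})$ |
| Theorem 1, $\omega<2.372$ [ADV+25] | $O(nk^{1.368}+\min\{n^{0.720}k^{2.017},n^{0.810}k^{1.877}\})$ | $O(n^{1.728})$ |
| Theorem 1, $\omega\le9/4$ [OAI26, Li26] | $O(nk^{1.334}+\min\{n^{0.746}k^{1.922},n^{0.810}k^{1.816}\})$ | $O(n^{1.707})$ |

With either bound on $\omega$, this polynomially improves all earlier algorithms for $n^{0.216}\le k\le n^{1-\varepsilon}$. At $k=\Theta(n)$ it matches [NPS+25]. For every $k\ge\sqrt n$ the time is $O(k^{3.413})$, or $O(k^{3.455})$ using only $\omega<2.372$.

The Akmal–Jin bound equals the cost of solving $n/k$ instances of size $k$ by Klein's algorithm. With the fastest algorithm per instance, the corresponding cost would be $nk^{(1+\omega)/2}$. Theorem 1 is polynomially below this as well, whenever $k$ and $n/k$ are both polynomially large. We do not reach the bound $\tilde O(n+k^3)$ that Akmal and Jin asked about.

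### 1.2 High-level Overview

A subproblem compares a part of one tree with a part of the other. Its *excess* is its cost minus the difference between the two sizes. The dynamic program consists of min-plus products, and we show that a product is cheap if one factor has small excess. Allowing excess at most $d$ everywhere costs about $nkd$, or at most $nkd^{\mu}$ with fast matrix multiplication.

An optimal solution has excess above $d$ in only $O(k/d)$ disjoint places, but we do not know where they are. We therefore first approximate, for every subproblem, the best score inside it and the best score outside it. A subproblem of large excess is kept only if these two values add up to nearly the optimum. Pruning by inside and outside scores is a known heuristic in parsing [Goo98]; here it will never discard the optimal solution.

The main task is to count what survives. Different survivors may belong to different nearly optimal solutions, so their excesses need not add up to $O(k)$. Nevertheless, each diagonal of the alignment grid carries only about $(k/d)^{2.618}$ separated survivors of excess $d$, *however large $n$ is*. Along one path of the tree, this follows from a tree version of the monotonicity along diagonals used for strings [Ukk85, LV88]. A recursion over paths then produces the exponent $1/\gamma\approx2.618$.

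The grid is that of Zhang and Shasha. Divide and conquer on it by min-plus products between borders is due to Nogler et al., and the use of monotone matrices goes back to Mao. We give a self-contained version because we need to run it approximately and backwards.

### 1.3 Paper Organization

Section 2 fixes notation. Section 3 sets up the dynamic program and the product routine. Section 4 gives the pruning rule and its analysis. Section 5 lists open problems.

## 2 Preliminaries

Call the inputs $F$ and $G$; they may be forests. Let $n=|F|+|G|$, and let $\mathsf{ed}\le k$ be their distance. In each forest we identify nodes with their preorder numbers $0,1,\dots$. The subtree of $u$ is an interval $[u,e(u))$.

**Mappings.** A *mapping* $M$ is a set of pairs in $F\times G$ that uses no node twice and preserves preorder and ancestry. It then preserves postorder too. A pair has score $\eta(u,v)=2$ if its labels agree and $\eta(u,v)=1$ otherwise. A node costs $1$ if it is unmatched, $1/2$ if its partner has a different label, and $0$ otherwise. Thus $\mathrm{cost}(M)=n-\mathrm{score}(M)$. The minimum cost is $\mathsf{ed}$ [Tai79]. We write $\mathrm{OPT}=n-\mathsf{ed}$ and fix an optimal mapping $M^*$.

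A set $U$ of nodes from both forests is *closed* for $M$ if it contains the partners of its nodes. Its *balance* is $\mathrm{bal}(U)=|U\cap G|-|U\cap F|$. For closed sets,
$$\mathrm{cost}_M(U)\ge|\mathrm{bal}(U)|.\tag{1}$$

**Ranges.** A *point* is $p=(p_F,p_G)\in\{0,\dots,|F|\}\times\{0,\dots,|G|\}$. It lies on *diagonal* $\mathrm{dg}(p)=p_G-p_F$. The *band* consists of the points with $|\mathrm{dg}(p)|\le k$. Points are compared coordinatewise, and a node is compared with the coordinate belonging to its forest.

For $p\le q$, the *range* $(p,q)$ consists of the *$F$-interval* $[p_F,q_F)$ and the *$G$-interval* $[p_G,q_G)$. The *root range* contains all nodes. Writing $e(u,v)=(e(u),e(v))$, we say that a pair $(u,v)$ is

- *inside* $(p,q)$ if $p\le(u,v)$ and $e(u,v)\le q$;
- *before* it if $e(u,v)\le p$, and *after* it if $q\le(u,v)$;
- *around* it if $(u+1,v+1)\le p$ and $q\le e(u,v)$.

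In the last three cases the pair is *outside* the range. Let $\mathrm{sim}(p,q)$ and $\mathrm{out}(p,q)$ be the best scores of mappings using only inside pairs and only outside pairs, respectively. The union of an inside mapping and an outside mapping is again a mapping.

The *window* of $(u,v)$ is the range from $(u,v)$ to $e(u,v)$. Its *interior* is the range from $(u+1,v+1)$ to $e(u,v)$. For $p\le y\le q$, taking unions gives
$$\begin{aligned}
&\mathrm{sim}(p,q)\ge \mathrm{sim}(p,y)+\mathrm{sim}(y,q), &&\mathrm{sim}(\text{window})\ge\eta(u,v)+\mathrm{sim}(\text{interior}),\\
&\mathrm{out}(p,y)\ge \mathrm{out}(p,q)+\mathrm{sim}(y,q), &&\mathrm{out}(\text{interior})\ge\eta(u,v)+\mathrm{out}(\text{window}),\\
&\mathrm{out}(y,q)\ge \mathrm{out}(p,q)+\mathrm{sim}(p,y).
\end{aligned}\tag{2}$$
For a table $S$ indexed by ranges, define the *excess*
$$\mathrm{exc}_S(p,q)=2\min\{q_F-p_F,\ q_G-p_G\}-S(p,q).$$

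**Passages.** A range $(p,q)$ is a *passage* of $M$ if every pair of $M$ is inside or outside it. Windows and interiors of pairs of $M$ are passages. For a passage, the nodes preceding $p$ form a closed set, and so do those preceding $q$. By (1), both endpoints have $|\mathrm{dg}|\le\mathrm{cost}(M)$. In particular, passages of $M^*$ have their endpoints in the band. By optimality, $M^*$ scores exactly $\mathrm{sim}(p,q)$ inside each of them.

A *walk* of a passage goes from $p$ to $q$ as follows. It *jumps* from $(u,v)$ to $e(u,v)$ for each outermost pair of $M$ inside the passage, and otherwise moves by unit steps that increase one coordinate. Any two points of a walk bound a passage of $M$.

We use two earlier results.

**Theorem 2** ([DGH+23, Corollary 3.20]). *In $O(n)$ time, $F$ and $G$ can be replaced by forests of size $O(k^5)$ that have the same distance whenever it is at most $k$.*

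**Theorem 3** ([JPSX26, Theorem 1.1], derandomizing [CDXZ22, Dür23]). *Let $A$ and $B$ be $\tau\times\tau$ integer matrices, where $B$ has nondecreasing rows and entries between $0$ and $h=\tau^{O(1)}$. Their min-plus product can be computed deterministically in time $\tau^{o(1)}(\tau^2+\tau^{1+\omega/2}h^{1/2})$.*

By Theorem 2 we assume $n=O(k^5)$. The notation $\hat O(\cdot)$ hides a factor $O(k^\varepsilon)$ for arbitrarily small fixed $\varepsilon>0$, and hence all logarithms. We set
$$\kappa(d)=\min\{d^{\mu},\ k^{\omega/2-1}d^{1/2}\},$$
or $\kappa(d)=d$ if fast matrix multiplication is not allowed. In both cases $\kappa(d)$ is nondecreasing and $\kappa(d)/d$ is nonincreasing.

## 3 A Dynamic Program on Regions

### 3.1 Pieces and regions

We use a standard decomposition into subforests and contexts, as in [Mao21, DGH+23]. A *block* is the union of the subtrees of some consecutive siblings, where roots count as siblings. A *piece* is a nonempty set $X=W\setminus H$, where $W=[a,a')$ is a block and $H\subset W$ is either a block $[b,b')$ or empty. The *segments* of $X$ are the closed intervals $[a,b]$ and $[b',a']$, or just $[a,a']$ if $H$ is empty. Directly from the definition:

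> $(\ast)$ If $u\in X$, then $u$, $u+1$ and $e(u)$ lie in segments of $X$. If $u\notin X$, then neither $u$ nor $e(u)$ is interior to a segment of $X$.

**Lemma 4.** *Give the nodes weights in $\{0,1\}$. A piece $X$ of weight $m\ge2$ can be split into at most five pieces of weight at most $m/2$, listed so that no node comes in a later piece than an ancestor. Their segments lie in those of $X$, and no endpoint of one segment is interior to another.*

*Proof.* Grow $H$ to $W$ through a chain of blocks. Each step adds an adjacent sibling subtree or, when all siblings are present, the parent. Consider the step at which the added weight first exceeds $m/2$. Split $X$ into the nodes added before, during and after this step. Only the middle part can weigh more than $m/2$, and only if it is a subtree.

If $H$ is empty, start the chain with a leaf in the subtree of the weighted median node in preorder. Every subtree added then lies on one side of that node, so three parts suffice. If $H$ is nonempty, apply this rule to the middle part when necessary. The remaining properties hold by construction. ∎

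Our weighted nodes will form $O(1)$ intervals, so a split can be found in polylogarithmic time by binary search over ancestors and siblings.

Give all nodes of $F$ weight $1$. For $\ell=\lceil\log_2n\rceil,\dots,0$, form the *level-$\ell$ partition* of $F$ by splitting the pieces of size greater than $2^\ell$ in the previous partition. The split pieces with sizes in $(2^j,2^{j+1}]$ are disjoint, so level $\ell$ has $O(n/2^\ell)$ pieces.

Let $\ell_0=\lceil\log_2k\rceil$. *Regions* are defined as follows.

- At a level $\ell\ge\ell_0$, the regions are $X\times G$, for the pieces $X$ of that level. We call $X$ the *host* of the region.
- For each piece $\hat X$ of level $\ell_0$, give weight $1$ to the nodes of $G$ within distance $k$ of a segment of $\hat X$. There are at most $2^{\ell_0+3}$ of them. Partition $G$ at each level $\ell<\ell_0$, in the same way, into $O(k/2^\ell)$ pieces of weight at most $2^{\ell+3}$. The regions with host $\hat X$ are the products $X\times Y$ of level-$\ell$ pieces $X\subseteq\hat X$ and $Y\subseteq G$.

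The regions form a hierarchy with at most 25 children per region. The *rectangles* of $X\times Y$ are the products of a segment of $X$ and a segment of $Y$. Let $\partial R$ be the set of band points on the borders of the rectangles of $R$. Let $V(R)$ be the union of $\partial R$ and the sets $\partial R'$ over the children $R'$ of $R$.

The set $V(R)$ lies on $O(1)$ axis-parallel lines and has $O(\min\{2^\ell,k\})$ points. For $\ell<\ell_0$ this holds because a band point on a side parallel to the $G$-axis is either the end of that side or corresponds to a node of weight $1$. Each level $\ell<\ell_0$ has $O((n/k)(k/2^\ell)^2)$ regions, so
$$\sum_R|V(R)|^2=\hat O(nk).\tag{3}$$

### 3.2 The order of computation

The dynamic program is a fixed sequence of steps of two kinds. The step $\mathrm{Wrap}(u,v)$ passes a value from the interior of $(u,v)$ to its window. A *round* on $R$ combines the values of $(p,y)$ and $(y,q)$ into a value for $(p,q)$, for all $p\le y\le q$ in $V(R)$. To *close* $R$ means to perform $\lceil\log_2n\rceil$ rounds on it.

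The sequence is generated by calling the following procedure on $F\times G$.

> $\mathrm{Visit}(R)$:
> 1. If $R$ has level $0$, perform $\mathrm{Wrap}(u,v)$ for the $O(1)$ pairs of $R$ whose windows have both endpoints in the band.
> 2. Otherwise, for each child $R'$, in lexicographic order of the lists from Lemma 4, close $R$ and then call $\mathrm{Visit}(R')$.
> 3. Close $R$.

Call a passage of $M^*$ *derived* if no pair of $M^*$ is inside it. It also becomes derived when a round combines two derived passages into it. The window of a pair of $M^*$ becomes derived when that pair is wrapped after its interior has been derived.

**Lemma 5.** *At the end, the root range is derived.*

*Proof.* A pair is *visited* once step 1 has been executed for its level-0 region. By the order of the children, a pair is visited after all pairs of proper descendants of its nodes. A passage of $M^*$ is *ready* if all pairs of $M^*$ inside it are visited.

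We prove the following invariant by induction on time: when $\mathrm{Visit}(R)$ starts and when it ends, every ready passage with endpoints in $\partial R$ is derived. This is trivial at the very beginning. It suffices to show that closing $R$ derives every ready passage with endpoints in $V(R)$.

Suppose first that $R$ has children. Cut a walk of the passage at all its points in $V(R)$. Every other point of the walk is either interior to a rectangle of a child or outside all rectangles of $R$. No point of $V(R)$ is interior to a rectangle of a child. By $(\ast)$, the jump of a pair in a region has both ends in rectangles of that region, and the jump of any other pair has neither end interior to them. Hence each part of the walk is of one of three kinds:

- It contains no jump.
- Its ends lie in $\partial R'$ for a child $R'$, and all its jumps belong to $R'$.
- Its ends lie in $\partial R$, and none of its jumps belongs to $R$.

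A part of the first kind is derived by definition. A part of the second kind that contains a jump was ready when $\mathrm{Visit}(R')$ ended. A part of the third kind was ready when $\mathrm{Visit}(R)$ started. So all parts are derived. There are at most $n$ of them, and the rounds concatenate them.

If $R$ has level $0$, its rectangles have no interior points, and parts of the second kind are replaced by single jumps of pairs in $R$. The interior of such a pair has its endpoints in $\partial R$ and was ready when $\mathrm{Visit}(R)$ started. The Wrap step therefore derives its window, and we conclude as before. ∎

Unfolding the derivation of the root range gives a tree $\mathcal D$ whose nodes are passages of $M^*$. Each internal node is assigned a round or a Wrap step, later than the steps of its children. At the leaves $\mathrm{sim}=0$, and at internal nodes the corresponding inequality for $\mathrm{sim}$ in (2) is an equality.

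### 3.3 Products with small excess

**Lemma 6.** *Let $T$ be a set of $t$ points on $O(1)$ axis-parallel lines, and let $S\le\mathrm{sim}$ be an integer table on the ranges with endpoints in $T$. Let $A$ be a $w\times t$ matrix over $\mathbb Z\cup\{-\infty\}$, where $t\le w=O(k)$, and let $d,\rho\ge1$ be integers. In time $\hat O(wt\min\{t,\kappa(\lceil d/\rho\rceil)\})$ we can compute a matrix $C$ with*
$$\max_{p\le q,\ \mathrm{exc}_S(p,q)\le d}\big(A(i,p)+S(p,q)\big)-2(\rho-1)\ \le\ C(i,q)\ \le\ \max_{p\le q}\big(A(i,p)+\mathrm{sim}(p,q)\big).$$
*The same holds with $p$ as the output index and the maxima taken over $q$.*

*Proof.* Brute force takes $O(wt^2)$ time. For the other bound, we treat separately each choice of the line containing $p$, the line containing $q$, and the forest attaining the minimum in the definition of excess. Say this forest is $F$.

*A monotone matrix.* Let $N(a,a')$ count the nodes of $F$ with $a\le u$ and $e(u)\le a'$. The quantity $2N(p_F,q_F)-\mathrm{sim}(p,q)$ is nonnegative. It cannot decrease when the $F$-interval grows or the $G$-interval shrinks, because each extra node adds at most $2$ to the score.

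Define $B(p,q)$ as the minimum of $2N-S$ over all ranges on the two lines that are obtained from $(p,q)$ by moving its coordinates in these directions, including $(p,q)$ itself. Put $B=\infty$ if there is no such range. Then $B$ is monotone in each index and computable in $\hat O(t^2)$ time. For $p\le q$,
$$S\le2N-B\le\mathrm{sim},$$
and $\mathrm{exc}_S\le d$ implies $B\le d$. We may thus use $2N-B$ in place of $S$ on the set $\{p\le q,\ B\le d\}$.

*Reduction to squares.* Call a set of index pairs a *staircase* if its indicator is monotone in each index. Our set is an intersection of three staircases. A staircase cuts through only $O(t/\tau)$ squares of a grid of side $\tau$. Quadtree subdivision therefore partitions the set into squares of total side length $O(t\log t)$.

We want $N(p_F,q_F)$ to be a function of $p$ plus a function of $q$ on each square. This is automatic unless both $p_F$ and $q_F$ vary. In that case there is an $m$ with $p_F\le m\le q_F$ throughout the square. The nodes with $u<m<e(u)$ form a chain. Let $\alpha(p)$ of them satisfy $u\ge p_F$, and let $\beta(q)$ of them satisfy $e(u)\le q_F$. Then
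$$N(p_F,q_F)=N(p_F,m)+N(m,q_F)+\min\{\alpha(p),\beta(q)\}.$$
Subdividing again along the staircase $\{\alpha\le\beta\}$ gives the desired form, with total side length $O(t\log^2t)$. All these counts are orthogonal range counting queries.

*One square.* Absorb the two functions into $A$ and the output, negate, and divide both factors by $\rho$, rounding up. This underestimates the result by at most $2(\rho-1)$. What remains is a min-plus product of a $w\times\tau$ matrix with a $\tau\times\tau$ matrix whose entries lie in $[0,h]$, where $h=\lceil d/\rho\rceil$. After reversing index orders if necessary, the second factor is nondecreasing in both indices. Subtract its minimum from each row of the first factor. Entries above $h$ are then irrelevant and can be replaced by $h+1$.

Brute force costs $\tau$ per output entry. Alternatively, in each row keep only the first occurrence of each value $x\le h$. For each such occurrence and each $x'\le h$, find the last column where the second factor is at most $x'$, and record $x+x'$ there. Suffix minima then give the output row. This costs $\hat O(1+h^2/\tau)$ per output entry. The better of the two methods costs $\hat O(h)$.

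Now allow fast matrix multiplication. If $\tau\ge h^{3/\omega}$, the second method costs $\hat O(h^\mu)$ per entry, and $h^\mu\le\tau^{\omega/2-1}h^{1/2}$. If $\tau<h^{3/\omega}$, we pay $\hat O(\tau^{\omega/2-1}h^{1/2})$ per entry, using Theorem 3, or brute force when $h>\tau^2$. This is at most $\hat O(h^\mu)$. Since $\tau=O(k)$, the cost per entry is $\hat O(\kappa(h))$ in both cases. Summing over the squares proves the lemma. The transposed version is identical. ∎

## 4 Improved Algorithm

The algorithm makes three passes over the sequence of steps. Its parameters are
$$d_0=\big\lceil\max\{\sqrt k,\ k(k/n)^\gamma\}\big\rceil,\qquad \Delta=\frac{d_0}{800},\qquad \delta=\frac{\Delta}{4k\log_2(4k)}.$$
Tables are indexed by the ranges whose endpoints lie in a common set $V(R)$. An update always keeps the larger of the old and new values.

### 4.1 Approximate inside and outside values

**Lemma 7.** *In time $\hat O(nk\,\kappa(d_0))$ we can compute tables $S_{\rm in}\le\mathrm{sim}$ and $S_{\rm out}\le\mathrm{out}$ such that every node $\nu$ of $\mathcal D$ satisfies*
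$$S_{\rm in}(\nu)+S_{\rm out}(\nu)\ge\mathrm{OPT}-\Delta\qquad\text{and}\qquad\mathrm{exc}_{S_{\rm in}}(\nu)\le4k.$$

*Proof.* An *approximate product* on $R$ applies Lemma 6 with $T=V(R)$ and $S=S_{\rm in}$, for every power of two $d\le8k$, with $\rho=\lceil\delta d/4\rceil$. If a factor $S_{\rm in}(p,q)$ has excess at most $x\le4k$, some application accounts for it with error at most $\delta x$. Since $d/\rho=O(1/\delta)=\hat O(k/d_0)\le\hat O(d_0)$, the product costs $\hat O(|V(R)|^2\kappa(d_0))$. By (3), both passes below take the claimed time.

*Forward pass.* Start with $S_{\rm in}=0$. Execute Wrap steps exactly. Execute each round by two approximate products, in which the left and the right factor take turns in the role of $S$. By (2), $S_{\rm in}\le\mathrm{sim}$ throughout.

For $\nu=(p,q)$ in $\mathcal D$, let $\lambda(\nu)=2(q_F-p_F)-\mathrm{sim}(\nu)\ge0$. This quantity is additive at rounds, does not decrease from an interior to its window, and is at most $2k$ at the root. We claim that, after the step of $\nu$,
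$$\mathrm{sim}(\nu)-S_{\rm in}(\nu)\le2\delta\lambda(\nu)\log_2\lambda(\nu),\tag{4}$$
with $0\log 0=0$. The right side is at most $\lambda(\nu)$, so (4) implies $\mathrm{exc}_{S_{\rm in}}(\nu)\le2\lambda(\nu)\le4k$.

Leaves and Wrap steps add no error. At a round whose children have values $\lambda_1\le\lambda_2$, use the product in which the child with value $\lambda_1$ plays the role of $S$. The total error is at most
$$2\delta(\lambda_1\log_2\lambda_1+\lambda_2\log_2\lambda_2+\lambda_1)\le2\delta(\lambda_1+\lambda_2)\log_2(\lambda_1+\lambda_2).$$
This proves (4).

*Backward pass.* Set $S_{\rm out}=0$ on the root range and $S_{\rm out}=-\infty$ elsewhere. Go through the steps in reverse, applying the inequalities for $\mathrm{out}$ in (2). Wrap steps are again exact. A round uses two approximate products with $A=S_{\rm out}$. This keeps $S_{\rm out}\le\mathrm{out}$.

Follow the path in $\mathcal D$ from the root to $\nu$. At each round on it, we lose the error (4) of the sibling $\nu'$ and at most $2\delta\lambda(\nu')$ more. The $\lambda$-values of $\nu$ and these siblings sum to at most $2k$. Including the error of $S_{\rm in}(\nu)$, the total loss is at most $2\delta\cdot2k(\log_2(2k)+1)=\Delta$. ∎

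### 4.2 Pruning ranges of large excess

Call a range $\nu$ *live* if
$$S_{\rm in}(\nu)+S_{\rm out}(\nu)\ge S_{\rm in}(\text{root range})-\Delta.$$
By Lemma 7, all nodes of $\mathcal D$ are live, and every live range has $S_{\rm in}+S_{\rm out}\ge\mathrm{OPT}-2\Delta$. Call a range *local* to $R$ if its $F$-interval lies within one segment of the host of $R$.

Let $T_{d_0}(R)=V(R)$. For $d=2d_0,4d_0,\dots$ up to $8k$, let $T_d(R)$ consist of the endpoints of those ranges that have both endpoints in $V(R)$, are live and local to $R$, and satisfy $\mathrm{exc}_{S_{\rm in}}>d/2$.

**The exact pass.** Start with $S=0$ and execute Wrap steps exactly. In a round on $R$, apply Lemma 6 for each $d=d_0,2d_0,\dots$ up to $8k$, with $T=T_d(R)$ and $\rho=1$. Do this once for the left factor and once for the right factor. The matrix $A$ holds the current values of the other factor, with rows indexed by all of $V(R)$.

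To bound the sets $T_d(R)$, we count the following objects. For an integer $s$, the *surplus* of a passage $(p,q)$ of $M$ is
$$\mathrm{cost}_M(p,q)-|\mathrm{dg}(p)-s|-|\mathrm{dg}(q)-s|,$$
where $\mathrm{cost}_M(p,q)$ is the total cost of the nodes in the range. An *$(s,d)$-event* is a passage of surplus at least $d$ in some mapping of cost at most $\mathsf{ed}+d/100$.

A node of $F$ is *small* if its subtree has at most $6k$ nodes, and *big* otherwise. Events are *separated* if their $F$-intervals are disjoint and no subtree of a small node meets two of them. Different events may use different mappings. Let $f(d)$ be the largest size of a separated family of $(s,d)$-events, maximized over $s$.

**Lemma 8** (Number of events). *For $d\ge1/2$, we have $f(d)=\hat O\big((k/d)^{1/\gamma}\big)$.*

We first derive the running time of the exact pass from this bound.

**Lemma 9.** *The exact pass takes time $\hat O(nk\,\kappa(d_0))$.*

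*Proof of Lemma 9 given Lemma 8.* By (3), computing the sets $T_d(R)$ and performing the products with $d=d_0$ fit in the bound. Fix $d\ge2d_0$ and a level $\ell$. For a host $\hat X$, let $\sigma(\hat X)$ be the number of diagonals that meet $T_d(R)$ for some level-$\ell$ region $R$ with this host.

*Counting diagonals.* Take a range $\nu$ contributing to $T_d(R)$, and let $s$ be the diagonal of either endpoint. Unite an optimal mapping inside $\nu$ with an optimal mapping outside $\nu$. The result has cost at most $\mathsf{ed}+2\Delta$. Moreover,
$$\mathrm{sim}(\nu)\le\mathrm{OPT}-S_{\rm out}(\nu)\le S_{\rm in}(\nu)+2\Delta.$$
The surplus of $\nu$ equals $\mathrm{exc}_{\rm sim}(\nu)$, so it is at least $d/2-2\Delta\ge d/4$. Thus $\nu$ is an $(s,d/4)$-event.

The subtree $U$ of a small node meets only $O(\log n)$ hosts of one level. Indeed, a piece that meets $U$ either contains its root or lies within it. The hierarchy has $O(\log n)$ pieces of the first kind, and $O(1)$ pieces of the second kind with more than $k$ nodes. Every host other than $F$ arises by splitting a piece with more than $k$ nodes.

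Now fix $s$ and choose one event from each host that has one. Their $F$-intervals are disjoint, and keeping every $\Theta(\log n)$-th event from left to right gives a separated family. Summing over the $2k+1$ diagonals of the band,
$$\sum_{\hat X}\sigma(\hat X)=\hat O\big(k\,f(d/4)\big).\tag{5}$$

*Counting points.* Let $w=\min\{2^\ell,k\}$. Let $t_R$ count the points of $T_d(R)$ that are not corners of rectangles of $R$. There are $O(1)$ corners, so Lemma 6 costs $\hat O(w^2+w\,t_R\,\kappa(d))$ on $R$.

Each diagonal contains $O(1)$ points of $V(R)$. We claim that it contains non-corner points of only $O(k/w)$ level-$\ell$ rectangles with a given host. This is trivial for $\ell\ge\ell_0$. Otherwise these rectangles are products of $O(k/w)$ ordered segments of $F$ with $O(k/w)$ ordered segments of $G$. If diagonal $s$ meets $[a,a']\times[b,b']$ in a non-corner point, then $b<a'+s$ and $a+s<b'$. Two such rectangles cannot have their $F$-segments and their $G$-segments in opposite orders. They therefore form a monotone chain, which proves the claim.

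Hence $\sum_R w\,t_R=O\big(k\sum_{\hat X}\sigma(\hat X)\big)$. By (5) and Lemma 8, the cost beyond (3) is
$$\hat O\big(k^2(k/d)^{1/\gamma}\kappa(d)\big)\le\hat O\big(k^2(k/d_0)^{1/\gamma}\kappa(d_0)\big)\le\hat O\big(nk\,\kappa(d_0)\big).$$
There are only logarithmically many choices of $d$ and $\ell$. ∎

### 4.3 Proof of Lemma 8

Fix $s$ and $d$. If an event exists, then $d\le k+d/100$. So we may assume $d\le1.02k$, and every mapping of cost at most $\mathsf{ed}+3d/100$ has cost at most $2k$. By (1), enlarging a passage of $M$ to another passage of $M$ cannot decrease its surplus.

The *frame* of a passage is the window of the innermost pair of its mapping that is around it. If there is no such pair, the frame is the root range. The next lemma handles events whose surrounding pairs follow a single path.

**Lemma 10.** *Let $0\le z\le\min\{|F|,|G|\}$, and call a node $u$ of either forest a spine node if $u<z<e(u)$. Consider passages $(p_i,p_i')$ of mappings $M_i$, with disjoint $F$-intervals, such that for every $i$:*

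- *$\mathrm{cost}(M_i)\le\mathsf{ed}+3d/100$;*
- *the passage has surplus at least $d$, and its frame has surplus at most $D$;*
- *every pair of $M_i$ around the passage consists of two spine nodes.*

*Then there are $O(kD/d^2)$ such passages.*

*Proof of Lemma 8 given Lemma 10.* Put $K=k/d$ and take a separated family of events. If an event has a pair $(u,v)$ around it with $u$ small, replace the event by the window of the outermost such pair. By separation, the $F$-intervals remain disjoint. Now $u$ is big in all surrounding pairs.

Call a node of either forest *edited* if it has positive cost under $M^*$. There are at most $2k$ edited nodes. A big node $u$ is *dirty* if more than $d/100$ edited nodes have their numbers in $[u-2k,e(u)+2k)$, and *clean* otherwise. Ancestors of dirty nodes are dirty. The lowest dirty nodes have disjoint subtrees of size greater than $6k$, so each edited node counts for at most two of them. The dirty nodes therefore form a forest with $O(K)$ leaves.

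*Removing clean pairs.* Let $(u,v)\in M$ be around an event of $M$, with $u$ clean. We claim that $M^*$ leaves $u$ unmatched.

Suppose instead that $(u,v^*)\in M^*$. The windows of both pairs have their endpoints on diagonals between $-2k$ and $2k$. So the subtrees of $v$ and $v^*$ both contain node $u+3k$ of $G$, and they are nested. If $v^*$ lies in the subtree of $v$, then $M^*$ sends all matched nodes in the subtree of $u$ into the subtree of $v$. Otherwise it sends all matched nodes in the subtree of $v$ into the subtree of $u$.

Since $u$ is clean, in both cases the two subtrees have a mapping whose cost exceeds their size difference by at most $2d/100$. The window of $(u,v)$ has surplus at least $d$, so $M$ pays at least the size difference plus $d$ there. Replacing this part of $M$ gives a mapping of cost below $\mathsf{ed}$, a contradiction.

Thus the clean nodes in pairs around an event are all edited. They lie in the subtree of the outermost one, so there are at most $d/100$ of them. Remove these pairs from the event's mapping. Its cost is now at most $\mathsf{ed}+3d/100$, the surplus of the event is unchanged, and all remaining surrounding pairs have a dirty node in $F$.

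*Grouping by paths.* Events with no surrounding pair number $O(K^2)$, by Lemma 10 with $z=0$ and $D=2k$.

Take a heavy-path decomposition of the dirty forest. It has $O(K)$ paths, each ending at a leaf of that forest. The paths fall into $O(\log n)$ classes such that the top nodes within one class have disjoint subtrees. Assign each remaining event to the path containing the $F$-node of its innermost surrounding pair.

For a path $P$ ending at $u_0$, take $z=u_0+3k$. Every pair around an event assigned to $P$ consists of spine nodes. If $D_P$ is the largest surplus of a frame of these events, Lemma 10 bounds their number by $O(KD_P/d)$.

For $D\ge3d$, a frame of surplus at least $D$ is itself an $(s,D)$-event. Frames taken from different paths of one class are separated, because their $F$-intervals are disjoint subtrees of big nodes. So only $O(f(D)\log n)$ paths have $D_P\ge D$. Grouping the paths by $D_P$ gives
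$$f(d)\le O(K^2)+O(\log n)\sum_{D=4d,8d,\dots\le2k}\frac{KD}{d}\,\min\{K,f(D)\}.\tag{6}$$

This first yields $f(d)=\hat O(K^3)$. Suppose that $f(D)=\hat O((k/D)^a)$ for all $D$, where $1\le a\le3$. Writing $x=k/D$, each term of (6) is
$$\hat O\big(K^2\min\{K,x^a\}/x\big)\le\hat O\big(K^{3-1/a}\big).$$
So the exponent $a$ can be replaced by $3-1/a$. Starting from $3$, the iterates converge to $(3+\sqrt5)/2=1/\gamma$. A constant number of iterations comes within any fixed $\varepsilon$ of the limit. ∎

It remains to prove Lemma 10. We use the following cancellation property. Fix a class of *admissible* mappings that is closed under removing pairs. For a node set $U$, let $\Phi(U)$ be the least cost of the nodes of $U$ under an admissible mapping within $U$.

> **Cancellation.** Let both forests carry total orders on their parts of $U$ that admissible mappings preserve. Obtain $U'$ by deleting an initial segment, possibly empty, in one forest, and by either deleting an initial segment or adding nodes in the other. Then $\Phi(U')\le\Phi(U)+|\mathrm{bal}(U)-\mathrm{bal}(U')|$.

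Indeed, deleting the first $x$ and $x'$ nodes destroys at most $\max\{x,x'\}$ pairs. This raises the cost by at most $2\max\{x,x'\}-x-x'=|x-x'|$. Adding or deleting a single node raises the cost by at most $1$, which covers the other case.

*Proof of Lemma 10.* Let $\bar p_i$ be the least point on diagonal $s$ with $\bar p_i\ge p_i$, and let $\bar p_i'$ be the greatest point on it with $\bar p_i'\le p_i'$. The number of nodes between $p_i$ and $\bar p_i$ is $|\mathrm{dg}(p_i)-s|$, and similarly at the other end. Since the surplus is at least $d$, the point $\bar p_i'$ exceeds $\bar p_i$ by at least $d/2$ in both coordinates.

In particular, only $O(k/d)$ of the $F$-intervals meet $[z-3k,z+3k]$. We discard those passages. Every other passage has $p_i'<(z,z)$ or $p_i>(z,z)$. We treat the two sides separately, numbering the passages away from $z$.

To each passage we will attach numbers $r_i$ and $c_i$ such that
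$$|r_i|\le2k,\qquad |r_i-s|\le c_i\le|r_i-s|+D,\tag{7}$$
$$c_j\ge c_i+0.97d-|r_i-r_j|\qquad\text{for }i<j.\tag{8}$$
The points $(r_i,\ c_i-|r_i-s|)$ then lie in $[-2k,2k]\times[0,D]$. By (8), no two of them lie in a common square of side $d/4$. This gives the lemma.

For each $i$, choose a walk of the interior of the innermost surrounding pair, or of the root range if there is no such pair. It can be chosen to go through $p_i$ and $p_i'$. Let $\phi_i$ and $\phi_i'$ be the diagonals of the start and end of the frame. Costs and closedness below refer to $M_i$.

**Passages to the left of $z$.** All mappings are admissible. For $p\le(z,z)\le q$, put
$$U(p,q)=\{u:\ p\le u<z\}\ \cup\ \{u:\ u\ge z,\ e(u)\le q\}.$$
Define the point $\theta_i$ by taking, in each forest, the maximum of $z$ and all $e(u)$ with $\bar p_i\le u<z$. These points are nondecreasing in $i$. No node in $[\bar p_i,\theta_i)$ ends after $\theta_i$.

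The walk ends at a point $\ge\theta_i$, because the surrounding pair consists of spine nodes. Let $q_i$ be its first point that is $\ge\theta_i$. The move into $q_i$ starts at or after $p_i'$ and raises some coordinate from below $\theta_i$. It cannot overshoot, so $q_i$ equals $\theta_i$ in that coordinate. Consequently, for $j>i$, we have $q_j\ge q_i$ in at least one coordinate.

The set $C_i=U(p_i',q_i)$ consists exactly of the nodes with $p_i'\le u$ and $e(u)\le q_i$. It is closed, because $(p_i',q_i)$ is a passage. Let $r_i$ be the balance of its nodes $u\ge z$, and put
$$c_i=\mathrm{cost}(C_i)+|\mathrm{dg}(p_i')-s|.$$

We check (7). The set $C_i$ has balance $r_i-\mathrm{dg}(p_i')$, so $c_i\ge|r_i-s|$. Together with the nodes preceding $p_i'$, it forms a closed set of balance $r_i$, so $|r_i|\le2k$. The frame splits into three closed sets:

- its nodes preceding $p_i'$, which contain the passage and so cost at least $|\phi_i-s|+|\mathrm{dg}(p_i')-s|$;
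- the set $C_i$;
- the rest, which has balance $\phi_i'-r_i$.

Hence $D\ge c_i+|\phi_i'-r_i|-|\phi_i'-s|\ge c_i-|r_i-s|$.

For (8), restrict $M_j$ to $C_j$. This gives
$$\Phi(U(\bar p_j',q_j))\le c_j.$$
Next, the nodes of $U(p_i,q_i)$ cost at least $|\mathrm{dg}(p_i)-s|+d+c_i$ under $M_i$. We may replace the pairs of $M_i$ inside $(p_i,q_i)$ by an optimal mapping within $U(\bar p_i,q_i)$. These nodes then cost $\Phi(U(\bar p_i,q_i))+|\mathrm{dg}(p_i)-s|$. No replacement can save more than $0.03d$, so
$$\Phi(U(\bar p_i,q_i))\ge c_i+0.97d.$$

Finally, $\bar p_j'\le\bar p_i$, and both points lie on diagonal $s$. Passing from $U(\bar p_j',q_j)$ to $U(\bar p_i,q_j)$ deletes equally long initial segments in preorder. Passing on to $U(\bar p_i,q_i)$ deletes a final segment in postorder in one forest, since every retained node ends by $q_i$. In the other forest it either does the same or adds nodes. Cancellation gives
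$$\Phi(U(\bar p_i,q_i))\le\Phi(U(\bar p_j',q_j))+|r_i-r_j|,$$
and (8) follows.

**Passages to the right of $z$.** Here we compare the parts of the mappings that lie outside the passages. Divide the nodes into *left* nodes with $e(u)\le z$, spine nodes, and *right* nodes with $u\ge z$. A mapping is admissible if it preserves these three types.

Give a left node the key $e(u)$ and a spine node the key $u+1$. Order these nodes by key, breaking ties among left nodes by postorder. Admissible mappings preserve this order: left nodes appear in postorder, spine nodes appear in preorder, and a left node follows a spine node exactly when it is a descendant of it. For $q\le(z,z)\le p$, put
$$U(q,p)=\{u<z:\ \mathrm{key}(u)\le q\}\ \cup\ \{u:\ u\ge p\}.$$

Define $\theta_i$ by taking, in each forest, the minimum of $z$ and all spine nodes $u$ with $e(u)\le\bar p_i$. These points are nonincreasing in $i$. The walk starts at a point $\le\theta_i$, because the surrounding pair ends strictly after $\bar p_i$.

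Let $q_i$ be the last point of the walk that is $\le\theta_i$. The next move takes some coordinate beyond $\theta_i$. If that coordinate started strictly below $\theta_i$, the move would jump over a spine node $u<\theta_i$ with $e(u)\le p_i\le\bar p_i$, contrary to the definition of $\theta_i$. So $q_i$ equals $\theta_i$ in that coordinate. Consequently, for $j>i$, we have $q_j\le q_i$ in at least one coordinate.

The pairs of $M_i$ outside the passage $(q_i,p_i)$ preserve types and lie in $U(q_i,p_i)$. The pairs inside it lie in the complement $C_i$ of that set. Let $r_i$ be the balance of the nodes $u<z$ in $U(q_i,p_i)$, and put
$$c_i=\mathrm{cost}(C_i)+|\mathrm{dg}(p_i)-s|.$$

We check (7). Since $r_i$ is the balance of a closed set, $|r_i|\le2k$. The set $C_i$ has balance $\mathrm{dg}(p_i)-r_i$, so $c_i\ge|r_i-s|$. All nodes preceding the frame belong to $U(q_i,p_i)$. The frame therefore splits into three closed sets:

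- its nodes $u<z$ in $U(q_i,p_i)$, which have balance $r_i-\phi_i$;
- the set $C_i$;
- its nodes $u\ge p_i$, which contain the passage and so cost at least $|\mathrm{dg}(p_i)-s|+|\phi_i'-s|$.

Hence $D\ge c_i+|r_i-\phi_i|-|\phi_i-s|\ge c_i-|r_i-s|$.

For (8), keep only the pairs of $M_i$ outside $(q_i,p_i')$. The surplus of the passage gives
$$\Phi(U(q_i,\bar p_i'))\le\mathrm{cost}(M_i)-c_i-d\le\mathsf{ed}-c_i-0.97d.$$
Next, every spine node of $U(q_j,\bar p_j)$ ends after $\bar p_j$, by the definition of $\theta_j$. So every admissible mapping within this set lies outside $(q_j,p_j)$. Uniting an optimal one with the pairs of $M_j$ inside that range gives
$$\Phi(U(q_j,\bar p_j))+c_j\ge\mathsf{ed}.$$

Finally, pass from $U(q_i,\bar p_i')$ to $U(q_i,\bar p_j)$ by deleting equally many right nodes from each forest in preorder. Then pass to $U(q_j,\bar p_j)$. In one forest this deletes the nodes with the largest keys, and in the other it does the same or adds nodes. Cancellation gives
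$$\Phi(U(q_j,\bar p_j))\le\Phi(U(q_i,\bar p_i'))+|r_i-r_j|,$$
and (8) follows. ∎

This completes the proof of Lemma 8, and we can prove the main theorem.

*Proof of Theorem 1.* Run the two approximate passes and the exact pass, and return $n-S(\text{root range})$.

By (2) and Lemma 6, $S\le\mathrm{sim}$ throughout. We show by induction that $S(\nu)=\mathrm{sim}(\nu)$ after the step of each node $\nu$ of $\mathcal D$. This is clear for leaves and Wrap steps.

Suppose that $\nu=(p,q)$ is formed from $(p,y)$ and $(y,q)$ in a round on $R$. The $F$-coordinates of the three points lie in the at most two segments of the host. So at least one child $\nu'$ is local to $R$. By Lemma 7, it is live and has $\mathrm{exc}_{S_{\rm in}}(\nu')\le4k$.

Let $d$ be the first of $d_0,2d_0,\dots$ that is at least this excess. Both endpoints of $\nu'$ lie in $T_d(R)$. Since $S(\nu')=\mathrm{sim}(\nu')$ by induction, we also have $\mathrm{exc}_S(\nu')\le d$. The product for this $d$ therefore combines the two children exactly. By Lemma 5, the root range receives the value $\mathrm{OPT}$.

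By Lemmas 7 and 9, the total time is $\hat O(nk\,\kappa(d_0))$. Substituting
$$\kappa(d_0)=O\big(\kappa(\sqrt k)+\kappa(k(k/n)^\gamma)\big)$$
for the two definitions of $\kappa$ gives the two bounds of the theorem. ∎

## 5 Open problems

The question of Akmal and Jin, whether $\tilde O(n+k^3)$ time is possible, remains open. Our algorithm spends more than $nk$ time even on pieces where the two trees agree, so it does not help when $k$ is very small. A linear-time kernel of size $\tilde O(k^2)$ would combine with Theorem 1 to give time $O(n+k^{3.413})$, but Theorem 2 only provides size $O(k^5)$.

We do not know whether the exponent $1/\gamma$ in Lemma 8 is optimal. If it could be lowered to $2$, even on average over the diagonals, the same algorithm with a retuned $d_0$ would run in time $\hat O(nk^{4/3}+n^{2/3}k^2)$ for $\omega\le9/4$.

Finally, the cancellation argument relies on unit costs. Does a similar pruning rule work for small integer weights?
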